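\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lle}{\preccurlyeq}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The divisor function in progressions to general moduli]{The divisor function in arithmetic progressions to general moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error term for the sum of $\tau(n)$ over $n\le x$, $n\equiv a \bmod q$, is classically $O(x^{1/3+\epsilon})$. We lower the exponent $1/3$ for every modulus $q\le x^{1/2-\epsilon}$, and for every product of such a modulus with a sufficiently smooth number. In particular, the divisor function is equidistributed for $q$ beyond $x^{2/3}$ as soon as $q$ has a sufficiently smooth divisor larger than $q^{1/4+\epsilon}$. The complementary divisor is arbitrary, and may be prime.
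\end{abstract}

\maketitle

\section{Introduction}

A basic question about an arithmetic function is how few terms of an arithmetic progression are needed before its mean value emerges. Even for the divisor function $\tau(n)$, what can be proved is far from what is believed. For $(a,q)=1$ let
\begin{align*}
E(x;q,a)=\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\tau(n)-\frac{1}{\phi(q)}\sum_{\substack{n\le x\\ (n,q)=1}}\tau(n).
\end{align*}
For each $\theta>1$ one expects a $\delta>0$ such that
\begin{align}
\label{conj} E(x;q,a)\ll \frac{x^{1-\delta}}{q}
\end{align}
whenever $x>q^{\theta}$. The method of Selberg and Hooley, which rests on Weil's bound, gives $E(x;q,a)\ll (q^{1/2}+x^{1/3})x^{\epsilon}$; see \cite{ponvau}. Together with the trivial estimate for $q>x^{2/3}$, this says that for all $q$,
\begin{align}
\label{classical} E(x;q,a)\ll x^{\frac13+\epsilon}.
\end{align}
Thus a progression needs a little more than $x^{1/3}$ terms, and (\ref{conj}) holds for $\theta>\frac32$. To go further one has to lower the exponent in (\ref{classical}). For $q=1$ this was done by van der Corput \cite{vdc} in 1922.

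More is known on average over $a$ or over $q$; see \cite{ban, fou, fouiwa}. In particular, Grimmelt and Merikoski \cite{grimer} pass the barrier, for a given $a$, for all but a small proportion of the moduli. The results for individual large moduli restrict the shape of the whole of $q$. Irving \cite{irv} obtained (\ref{conj}) for square-free $x^{\eta}$-smooth $q\le x^{2/3+\varpi}$ when $246\varpi+18\eta<1$, and Wu and Xi \cite{wuxi} enlarged the range for very smooth square-free $q$. Khan \cite{kha} broke the barrier for $q=p^k$ with $p$ odd and $k\ge7$ fixed. Liu, Shparlinski and Zhang \cite{lsz} made this uniform for large $k$.

Here we allow $q$ to have an arbitrary factor almost as large as $x^{1/2}$. Write $P(r)$ for the largest prime factor of $r$, with $P(1)=1$.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a $\delta>0$ with the following property. Suppose that $x\ge 2$ and that
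\begin{align}
\label{hyp} q=rs, \qquad P(r)\le x^{\frac16-\epsilon},\qquad sP(r)\le x^{\frac12-\epsilon}
\end{align}
for some positive integers $r$ and $s$. Then for all $(a,q)=1$ we have
\begin{align*}
E(x;q,a)\ll_\epsilon x^{\frac13-\delta}.
\end{align*}
In particular this holds for every modulus $q\le x^{\frac12-\epsilon}$.
\end{theorem}

\begin{corollary}\label{cor}
For every $\epsilon>0$ there are $\eta,\delta>0$ such that (\ref{conj}) holds for $x>q^{\frac32-\eta}$ and all $(a,q)=1$, whenever $q=rs$ with $P(r)\le q^{\frac14-\epsilon}$ and $sP(r)\le q^{\frac34-\epsilon}$. The implied constant depends only on $\epsilon$.
\end{corollary}

\noindent The corollary covers all $q^{1/4-\epsilon}$-smooth moduli, square-free or not, and so all $p^k$ with $k\ge5$. It also covers moduli with a prime factor nearly as large as $q^{3/4}$. By the usual asymptotics for smooth and rough numbers, the density of the moduli covered tends, as $\epsilon\to0$, to
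\begin{align*}
\rho(4)+\int_2^3\rho(u)\omega(4-u)\,du+\int_1^2\rho\Big(\frac{u}{u-1}\Big)\omega(4-u)\,du=0.14\ldots,
\end{align*}
where $\rho$ and $\omega$ are the functions of Dickman and Buchstab. Prime moduli larger than $x^{1/2}$ remain out of reach. Our savings are very small and we do not compute them. For the moduli of \cite{irv, wuxi}, the exponents found there are far better.

We deduce Theorem \ref{main} from the following estimate for the normalized Kloosterman sums $K_q(n)=q^{-1/2}S(n,1;q)$.

\begin{theorem}\label{main2}
Let $0<\epsilon\le\frac1{100}$ and $\gamma=\frac{\epsilon}{100}$. There is a $\delta>0$ with the following property. Let $q$ satisfy (\ref{hyp}), let $(a,q)=1$, and let $t$ be real with $x^{1/8}\le\max\{q,|t|\}\le x$. Let $1\le M,N\le x$ with $MN\ge x^{\frac13-\gamma}$. Then for any intervals $I_1\subset[M,2M]$ and $I_2\subset[N,2N]$,
\begin{align}
\label{main2line} \Sigma:=\frac{1}{MN}\sum_{m\in I_1}\sum_{n\in I_2}K_q(amn)\,e(t\sqrt{mn})\ll_\epsilon x^{-\delta}.
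\end{align}
\end{theorem}

\noindent The hardest case is $M=N=x^{1/6}$. Repeated differencing in $n$ removes the oscillation $e(t\sqrt{mn})$ and the factor $r$ of the modulus. This is the $q$-van der Corput method \cite{hea, grarin}, used in \cite{irv} and, for prime power factors, in \cite{man}. Completing the remaining sum would require $s<x^{1/3}$. Our starting point is that the differencing works just as well when all its steps are multiplied by a common integer $b$. What remains is then a function of $(mn,mb)$ modulo $s$, and we have about $MN^2/P(r)$ such pairs. We show that the function is small at all but roughly $s$ pairs.

The averaging over $b$ is a form of the ``shift by $ab$'' of Friedlander and Iwaniec \cite{friiwa} and Fouvry and Michel \cite{foumic}. For $t=0$ and prime $q$, Kowalski, Michel and Sawin \cite{kms} used that shift to reach $M=N=q^{1/3+\epsilon}$. Their estimates concern independent shifts, whereas ours lie on cubes. We obtain the stratification that we need by Xu's method of moments \cite{xu}, combined with quantitative sheaf theory as in \cite{fkms}. A separate argument, with shifts along quadratic progressions, handles the case in which $s$ contains the square of a large prime.

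\section{Proof of Theorem \ref{main2}}

We may assume that $x$ is large and that $M\le N$. Put $Y=\lfloor x^{\gamma}\rfloor$. Implied constants, and the word \emph{bounded}, may depend on $\epsilon$. We write $A\lle B$ if $A\ll_\kappa x^{\kappa}B$ for every $\kappa>0$. A quantity is \emph{small} if it is $O(x^{-\delta})$ for some $\delta>0$ depending only on $\epsilon$. Expectation is denoted by $\E$. The \emph{components} of an integer are the prime powers that exactly divide it. Finally, $\Delta_h\Phi(n)=\Phi(n+h)\overline{\Phi(n)}$.

We first collect what we need about Kloosterman sums. They are real, $|K_c(n)|\le\tau(c)$, and $K_{vw}(n)=K_v(\overline{w}^2n)K_w(\overline{v}^2n)$ for $(v,w)=1$. For an odd prime $p$ and a finite extension $F$ of $\F_p$, put $K_F(u)=|F|^{-1/2}\sum_{y\in F^\times}e(\mathrm{Tr}(uy+y^{-1})/p)$. If $\varphi_1,\ldots,\varphi_R$ are non-constant affine maps of $F$, one of which occurs exactly once in the list, then
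\begin{align}
\label{products} \sum_{u\in F}\ \prod_{i\le R}K_F(\varphi_i(u))\ll_R |F|^{\frac12}.
\end{align}
This follows from \cite[Theorem 1.5 and Section 3]{fkm} and Deligne's theorem.

Now let $k\ge2$, with $k\ge8$ if $p=2$. Then
\begin{align}
\label{evall} K_{p^k}(\beta n)=\sum_{\ell\in\Z_p^\times,\ \ell^2=\beta n}\varepsilon(\ell)\,e\Big(\frac{2\ell}{p^k}\Big),
\end{align}
where $|\varepsilon(\ell)|\le2$ and $\varepsilon(\ell)$ depends only on $\ell$ modulo $p$ (modulo $8$ if $p=2$). For $k=2$ we have $\varepsilon(\ell)=1$. See \cite[(12.39)]{iwakow} for odd $p$. For $p=2$ and $f=\lfloor k/2\rfloor$, only the terms $y=\ell(1+2^{f-1}u)$ contribute to $\sum_y e((y+\beta n\overline y)/2^k)$, and the sum over $u$ is a Gauss sum modulo $4$ or $8$.

On each class modulo $p$ (modulo $16$ if $p=2$) where (\ref{evall}) is non-empty, choose a root $\ell(n)$ so that $\ell(n+h)=\ell(n)\sum_i\binom{1/2}{i}(h/n)^i$. Then $K_{p^k}(\beta n)=G^+(n)+G^-(n)$, where the two \emph{branches} $G^\pm$ are the terms $\pm\ell(n)$, and vanish on the other classes. Suppose that
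\begin{align}
\label{factor} p^k=d_0d_1\cdots d_j,\qquad j\ge1,\qquad p\mid d_0,\qquad d_0\mid d_i\ \text{ for all } i.
\end{align}
Then on the classes where $\ell(n)$ is defined,
\begin{align}
\label{diff} \Delta_{16d_1g_1}\cdots\Delta_{16d_jg_j}G^\pm(n)=|G^\pm(n)|^{2^j}\,e\Big(\pm\frac{C_j\,g_1\cdots g_j\,\ell(n)n^{-j}}{d_0}\Big)
\end{align}
for all integers $g_i$, where $C_j=2\cdot16^jj!\binom{1/2}{j}$ is a non-zero integer. Indeed, the terms $i<j$ of the binomial series are annihilated. Since $4^i\binom{1/2}{i}\in\Z$, the terms $i>j$ give multiples of $p^k$. The function (\ref{diff}) has period $16d_0$.

If $Y<p^k\le x$ and $k\ge2$, we make the following \emph{standard choice} in (\ref{factor}). Let $f$ be least with $p^f>Y^{1/4}$, so that $2f\le k$. Take $j=\lfloor k/f\rfloor-1$, $d_1=p^{k-jf}$, and $d_i=p^f$ for $i\ne1$. Then $j$ is bounded, every $d_i\le\max\{p,Y\}$, and either $d_0=p$ or $d_0\le Y^{1/2}$.

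In what follows, $h_1,h_2,\ldots$ are independent random variables, each the difference of two independent uniform elements of $\{1,\ldots,H\}$.

\begin{lemma}[Dilated differencing]\label{removal}
Let $v\le x$ and $P\ge\max\{P(v),Y^2\}$. There is a non-empty list $a_1,\ldots,a_J$ of bounded length, depending only on $v$ and $Y$, in which each $a_i/16$ is a divisor of $v$ not exceeding $P$, with the following property.

Let $1\le X\le x$, let $I\subset[X,2X]$ be an interval, let $\beta\in\Z$ and $|t'|\le x^2$, and let $G:\Z\to\mathbb C$ satisfy $G\lle1$. Let $b$ and $H$ be positive integers with $bHP\le X/Y$. Then
\begin{align*}
\Big|\frac1X\sum_{n\in I}K_v(\beta n)e(t'\sqrt n)G(n)\Big|^{2^J}\lle U+\frac1Y,
\end{align*}
where
\begin{align*}
U=\E_h\,\frac1X\sum_{n\in\Z}\Delta_{ba_1h_1}\cdots\Delta_{ba_Jh_J}(G1_I)(n)\ge0.
\end{align*}
The same is true if boundedly many positive integers at most $16P$ are added to the list.
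\end{lemma}

\noindent{\bf Remark.} All shifts are $O(X/Y)$. So, with an error $\lle 1/Y$, we may replace $G1_I$ by $G$ in $U$ and sum over $n\in I$.

\proof
Let $\Phi$ be supported in $[X,2X]$, and let $|\Phi_0|\le1$ have period $A$, with $AH\ll X$. Shifting $n$ by $Au$ and applying Cauchy's inequality gives
\begin{align}
\label{step} \Big|\frac1X\sum_n\Phi_0(n)\Phi(n)\Big|^2\ll\frac1X\sum_n\Big|\frac1H\sum_{u\le H}\Phi(n+Au)\Big|^2=\E_h\frac1X\sum_n\Delta_{Ah}\Phi(n).
\end{align}
The equality shows that $U\ge0$. By a \emph{step} $a_i$ we mean an application of (\ref{step}) with $A=ba_i$. It discards any factor of period $a_i$ and differences the other factors. Steps can be iterated, since $|\E Z|^2\le\E|Z|^2$. The operators $\Delta_h$ commute, respect products and preserve periodicity. Hence a sequence of steps that removes a factor does so whatever steps came before.

Group the components of $v$ that are at most $Y$ into boundedly many blocks, each at most $Y^2$. Factor $K_v$ according to these blocks and the remaining components. The factor belonging to a block or a prime $d$ is removed by the step $16d$. For each of the boundedly many components $p^k>Y$ with $k\ge2$, we split the factor into its branches at the outset and make the standard choice. By (\ref{diff}), the steps $16d_1,\ldots,16d_j,16d_0$ remove either branch.

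Finally, add steps equal to $16$ until $Y^J\ge x^4$. The $J$-fold difference of $t'\sqrt n$, taken at points of $I$, is $O(|t'|X^{1/2}Y^{-J})=O(1/x)$. So the differenced exponential may be replaced by $1$. Further steps with $\Phi_0=1$ do no harm.
\endproof

We next study the complete sums attached to cubes. For $z=(z_0,\ldots,z_J)$ and $\omega\in\{0,1\}^J$, put $z(\omega)=z_0+\omega_1z_1+\cdots+\omega_Jz_J$.

\begin{lemma}[Stratification]\label{strat}
Let $J$ and $\mu$ be bounded positive integers, $L=4\mu$ and $D=L(J+1)$. For an odd prime $p$ and $\mathbf z=(z^{(1)},\ldots,z^{(L)})\in\F_p^D$, put
\begin{align*}
T_p(\mathbf z)=\sum_{A,B\in\F_p}\ \prod_{l\le L}\ \prod_{\omega\in\{0,1\}^J}K_p\big(A+Bz^{(l)}(\omega)\big).
\end{align*}
Then $T_p(\mathbf z)\ll p$ outside a union of boundedly many subvarieties of $\mathbb A^D_{\overline{\F}_p}$, each of bounded degree and of codimension at least $\mu$.
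\end{lemma}

\proof
Define $T_F$ in the same way over each finite extension $F$ of $\F_p$. We claim that
\begin{align}
\label{moment} \sum_{\mathbf z\in F^D}|T_F(\mathbf z)|^{2\mu}\ll|F|^{D+2\mu}.
\end{align}
The terms $B=0$ contribute $O(|F|)$ to $T_F$, so we may omit them. The moment then equals
\begin{align*}
\sum_{\substack{(A_i,B_i)\in F\times F^\times\\ 1\le i\le2\mu}}\Big(\sum_{z\in F^{J+1}}\ \prod_{i\le2\mu}\prod_\omega K_F(A_i+B_iz(\omega))\Big)^L.
\end{align*}
There are $O(|F|^{2\mu})$ tuples in which every pair $(A_i,B_i)$ is repeated, and these are acceptable by the trivial bound. Suppose that $(A_i,B_i)$ is not repeated. Unless $(z_1,\ldots,z_J)$ lies on one of boundedly many hyperplanes, the map $z_0\mapsto A_i+B_iz_0$ then occurs exactly once in the product. By (\ref{products}) the sum over $z$ is $O(|F|^{J+1/2})$. Such tuples contribute $O(|F|^{4\mu+D-L/2})$, and (\ref{moment}) follows.

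Up to sign, $K_F$ is the trace function of the Kloosterman sheaf on $\mathbb A^1$. This sheaf is mixed of weights at most $0$, and it is lisse and pure of weight $0$ away from the origin. Let $\mathcal F$ be the tensor product of its pullbacks to $\mathbb A^2\times\mathbb A^D$ by the functions $A+Bz^{(l)}(\omega)$. Put $\mathcal H^i=R^i\pi_!\mathcal F$, where $\pi$ is the projection to $\mathbb A^D$. Then $T_F$ is the alternating sum of the trace functions of $\mathcal H^0,\ldots,\mathcal H^4$. By \cite[Th\'eor\`eme 3.3.1]{del}, $\mathcal H^i$ is mixed of integer weights at most $i$. Moreover $\mathcal H^4$ is pure of weight $4$, because $\mathcal F$ is lisse and pure of weight $0$ on a dense open subset of every fibre.

We use the following results of \cite[Sections 6 and 7]{qst}, which are uniform in $p$. A complex built from an Artin--Schreier sheaf by boundedly many tensor products, pullbacks and compactly supported pushforwards, along maps of bounded degree, has bounded complexity. On an irreducible variety of bounded degree, a complex of bounded complexity has stalks of bounded dimension, and is lisse on a smooth dense open set whose complement has bounded degree. By induction on the dimension, $\mathbb A^D_{\overline\F_p}$ is therefore a union of boundedly many smooth irreducible locally closed subvarieties $Z$ of bounded degree, on each of which all the $\mathcal H^i$ are lisse of bounded rank.

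Fix such a $Z$, defined over a finite field $F_0$. On $Z$ each $\mathcal H^i$ has a filtration with lisse pure quotients \cite[Th\'eor\`eme 3.4.1]{del}. If all their weights are at most $2$, then $T_p\ll p$ at the $\F_p$-points of $Z$. Otherwise let $w\in\{3,4\}$ be the largest weight. It occurs only in $\mathcal H^w$, by the purity of $\mathcal H^4$. Hence for $F\supset F_0$ and $\mathbf z\in Z(F)$ we have
\begin{align*}
T_F(\mathbf z)=\pm t_{\mathcal G}(\mathbf z)+O(|F|^{\frac{w-1}{2}}),
\end{align*}
where $t_{\mathcal G}$ is the trace function of a non-zero lisse sheaf $\mathcal G$, pure of weight $w$. The trace formula and Deligne's theorem give, as $\nu=[F:F_0]\to\infty$,
\begin{align*}
\sum_{\mathbf z\in Z(F)}|t_{\mathcal G}(\mathbf z)|^2=|F|^{w+\dim Z}\Big(\sum_\alpha\alpha^\nu+o(1)\Big).
\end{align*}
Here $\alpha$ runs over the Frobenius eigenvalues on the geometric coinvariants of $\mathrm{End}(\mathcal G)$. This space is non-zero and $|\alpha|=1$. By Dirichlet's approximation theorem the bracket is at least $\frac12$ for infinitely many $\nu$. For large such $\nu$, H\"older's inequality gives
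\begin{align*}
\sum_{\mathbf z\in Z(F)}|T_F(\mathbf z)|^{2\mu}\gg|F|^{3\mu+\dim Z}.
\end{align*}
Comparing with (\ref{moment}), we find that $\dim Z\le D-\mu$.
\endproof

\begin{lemma}[A large square-free factor]\label{large}
Suppose that $q=vw$ with $(v,w)=1$, where $w>1$ is square-free and has all its prime factors larger than $Y$. Suppose also that some $P\ge\max\{P(v),Y^2\}$ satisfies $P\le N/Y^4$ and $wP\le MN^2/Y^3$. Then $\Sigma$ is small.
\end{lemma}

\proof
Take $H=Y$ and $B_0=\lfloor N/(Y^2P)\rfloor\ge Y^2$, and let $a_1,\ldots,a_J$ be the list attached to $v$. Let $z=(z_0,a_1h_1,\ldots,a_Jh_J)$, where $z_0$ is uniform in $\{1,\ldots,Y\}$ and independent of the $h_i$. With $\beta=a\overline v^2$, define
\begin{align*}
\Gamma(A,B)=\E_z\prod_\omega K_w\big(\beta(A+Bz(\omega))\big).
\end{align*}
For each $m$ and each $b\le B_0$, apply Lemma \ref{removal} and the remark after it to the sum over $n$. Then shift $n$ by $bz_0$, at a cost $O(1/Y)$. By H\"older's inequality,
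\begin{align}
\label{togamma} |\Sigma|^{2^J}\lle\E_{m,n,b}|\Gamma(mn,mb)|+\frac1Y,
\end{align}
where $m\in[M,2M]$, $n\in[N,2N]$ and $b\in[1,B_0]$ are uniform integers.

Since $w$ has boundedly many prime factors, the probability that $(m,w)>1$ is $O(1/Y)$. By the divisor bound, the probability that $(m,w)=1$ and that $(mn,mb)$ is a given pair modulo $w$ is
\begin{align}
\label{prob} \lle\Big(\frac1w+\frac1{MN}\Big)\Big(\frac1w+\frac1{B_0}\Big)\ll\frac1{wY}.
\end{align}
Here we used $w>Y$ and $MNB_0\gg wY$.

Choose a bounded $\mu$ with $Y^\mu\ge x$, and let $L=4\mu$. By the Chinese remainder theorem,
\begin{align*}
\sum_{A,B\bmod w}\Gamma(A,B)^L=\E_{\mathbf z}\prod_{p\mid w}T_p(\mathbf z),
\end{align*}
where $\mathbf z$ consists of $L$ independent copies of $z$. Let $p\mid w$. The coordinates of $\mathbf z$ are independent. Since $p>Y$ and $p\nmid a_i$, each takes any given value modulo $p$ with probability at most $1/Y$. So $\mathbf z$ lies on a given variety of bounded degree and codimension at least $\mu$ with probability $O(Y^{-\mu})$. (Induct on the number of coordinates: on an irreducible component, either the first coordinate is constant or fixing it lowers the dimension.) Lemma \ref{strat} now gives
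\begin{align*}
\sum_{A,B\bmod w}\Gamma(A,B)^L\ll w+w^2Y^{-\mu}\ll w.
\end{align*}
By (\ref{prob}) and H\"older's inequality, the right hand side of (\ref{togamma}) is $\lle Y^{-1/L}$.
\endproof

\begin{lemma}[Small primes and prime powers]\label{smooth}
Suppose that $q\ge x^{1/8}$, that no prime larger than $Y$ exactly divides $q$, and that $P=\max\{P(q),Y^2\}\le N/Y^4$. Then $\Sigma$ is small.
\end{lemma}

\proof
If every component of $q$ is at most $Y$, then the odd part of $q$ exceeds $Y^2$. So in all cases we may write $q=vw$ with $(v,w)=1$, where one of the following holds:
\begin{itemize}
\item[(i)] $w$ is odd and square-free, and $Y\le w\le Y^2$;
\item[(ii)] $w$ is odd and square-full, and $Y\le w\le Y^2$;
\item[(iii)] $w=p^k>Y$ with $k\ge2$.
\end{itemize}
Fix $m$. We apply Lemma \ref{removal} to the sum over $n$, with $b=1$ and $H=Y^3$. Let $n$ be a uniform integer in $[N,2N]$ and put $z=(n,a_1h_1,\ldots,a_Jh_J)$. Modulo any integer up to $Y^2$, the variables $n$ and $h_i$ are uniform up to an error $O(1/Y)$ in total variation.

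In case (i) it follows that, for certain residues $\beta_p$,
\begin{align*}
U\lle\frac1Y+\prod_{p\mid w}\Big|\frac1{p^{J+1}}\sum_{y\in\F_p^{J+1}}\prod_\omega K_p(\beta_p\,y(\omega))\Big|.
\end{align*}
Each factor is $O(p^{-1/2})$. If $p\nmid\beta_p$ this follows from (\ref{products}) applied to $y_0$, and otherwise from $K_p(0)=-p^{-1/2}$. Thus $U$ is small.

In case (ii), put $j=1$, $d_0=\prod_{p^k\|w}p^{\lfloor k/2\rfloor}$ and $d_1=w/d_0$. In case (iii), make the standard choice. In both cases $d_0>Y^{1/4}$, every $d_i\le P$, and either $d_0\le Y^2$ or $d_0$ is prime. We may assume that $(m,w)=1$, since otherwise the sum vanishes. The factor $K_w$ is a sum of $\lle1$ products of branches. Let $G$ be one of these, and add $16d_1,\ldots,16d_j$ to the list, calling the new random variables $g_1,\ldots,g_j$. By (\ref{diff}) and the Chinese remainder theorem, these $j$ differences turn $G(n)$ into
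\begin{align*}
|G(n)|^{2^j}e\Big(\frac{C_jg_1\cdots g_j\lambda(n)}{d_0}\Big),\qquad\text{where }\ \lambda(n)^2\equiv\beta'n^{1-2j}\bmod d_0
\end{align*}
on the support of $G$, for a fixed unit $\beta'$. After the other $J$ differences, the phase is $g_1\vartheta$, where
\begin{align*}
\vartheta=\frac{C_jg_2\cdots g_j\,f}{d_0},\qquad f=\sum_\omega\pm\lambda(z(\omega)).
\end{align*}
We have $\E_{g_1}e(g_1\vartheta)\ll(H\|\vartheta\|)^{-2}$. So it is enough to show that the event that $\vartheta$ is defined and $\|\vartheta\|<Y^{-2}$ has small probability.

Suppose first that $d_0\le Y^2$. Then the event forces $\vartheta\in\Z$. Multiply together the expressions $\sum_\omega\pm z(\omega)^{1/2-j}$ over all choices of signs, and clear denominators by powers of the $z(\omega)$. This gives an integer polynomial $\Psi(z)$ depending only on $J$ and $j$. It is non-zero, since the square roots of the forms $z(\omega)$ are linearly independent over $\mathbb Q(z)$. The event implies that
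\begin{align*}
C_jg_2\cdots g_j\Psi(z)\equiv0\bmod d_0.
\end{align*}
The left hand side is one of boundedly many non-zero polynomials in $n$, the $g_i$ and the $a_ih_i/16$. These variables are independent and uniform modulo $d_0$ up to $O(1/Y)$. A fixed non-zero polynomial vanishes modulo $d_0$ on a proportion $O(d_0^{-c})$ of the residues, for some $c>0$. For one variable see \cite{kon}. The general case follows by induction, on separating the residues at which a fixed non-zero coefficient has a common factor larger than $d_0^{1/2}$ with $d_0$. So the probability is small.

Suppose now that $d_0=p>Y^2$. With probability $1-O(Y^{-2})$, we have $p\nmid C_jg_2\cdots g_j$ and the shifts $z(\omega)-n$ are distinct modulo $p$. In that case $f$ takes each value $y\in\F_p$ on $O(1)$ classes $n\bmod p$. Indeed, the product over all signs of $y-\sum_\omega\pm(\beta'z(\omega)^{1-2j})^{1/2}$ is a rational function of $n$ of bounded degree, and it is non-zero because every factor has a pole at $n=0$. Since $p\le N$, the event has probability $O(Y^{-2})$.
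\endproof

The last lemma provides cancellation modulo $p^2$ in sums too short to be differenced by $p$.

\begin{lemma}[Quadratic shifts]\label{square}
Let $p$ be a prime with $Y^3<p\le x$, let $p\nmid\beta$, and let $X\ge Y^8p^{2/3}$. Then $X^{-1}\sum_{n\le X}K_{p^2}(\beta n)$ is small.
\end{lemma}

\proof
Identify a polynomial $f(u)=f_0+f_1u+f_2u^2$ with its vector of coefficients. Let $\mathcal B$ be the box $0<f_i\le X/Y^{2i}$, of volume $V=X^3/Y^6$. Let $\mathcal Q$ be the set of integral $f\in\mathcal B$ with $f_1^2\equiv4f_0f_2\not\equiv0\bmod p$. For any bounded function $\Phi$,
\begin{align}
\label{sample} \sum_{f\in\mathcal Q}\Phi(f_0)=\frac Vp\Big(\frac1X\sum_{n\le X}\Phi(n)+O\Big(\frac1Y\Big)\Big).
\end{align}
To see this, detect the congruence by characters modulo $p$. The principal character gives the main term. For the quadratic character, apply the P\'olya--Vinogradov inequality to $f_2$. For the others, use H\"older's inequality, orthogonality for the sum over $f_0$, and the bound \cite[Theorem 2]{acz}
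\begin{align*}
\frac1{p-1}\sum_{\chi\ne\chi_0}\Big|\sum_{n\le Z}\chi(n)\Big|^4\ll Z^2\log^2p
\end{align*}
for the sums over $f_1$ and $f_2$. These characters contribute $O(V^{1/2}(1+X/p)^{1/2}\log p)$, which is acceptable.

For $1\le\xi<p$, let $\Lambda_\xi$ be the lattice of polynomials
\begin{align*}
f(u)=f_2(u+\xi)^2+pg_1(u+\xi)+pg_0,\qquad f_2,g_1,g_0\in\Z.
\end{align*}
It has index $p^2$ in $\Z^3$, and $p$ times its dual consists of the $y\in\Z^3$ with $y_0\xi^2+2y_1\xi+y_2\equiv0\bmod p$. Call $\xi$ good if $\Lambda_\xi$ has a basis of vectors of length at most $Yp^{2/3}$. If $\xi$ is not good, Mahler's transference theorem gives such a $y\ne0$ of length $O(p^{1/3}/Y)$. Each $y$ serves at most two $\xi$, so all but $O(p/Y^3)$ values of $\xi$ are good.

Choose a good $\xi$ uniformly, and then choose $f$ uniformly in $\Lambda_\xi\cap\mathcal B$. The sides of $\mathcal B$ are at least $Y^3$ times as long as the basis vectors. Hence there are $(1+O(Y^{-3}))V/p^2$ choices for $f$. Moreover, given $\xi$ and $y\in\F_p$, each of the events
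\begin{align}
\label{events} f_2\equiv0\bmod p,\qquad\quad y^2f_2\equiv\beta g_0^2\bmod p
\end{align}
has probability $O(Y^{-3})$. Indeed, take a short basis vector whose coordinate $f_2$ (respectively $g_0$) is prime to $p$. Among any $Y^3$ consecutive lattice points in that direction, at most two satisfy the congruence.

If $p\nmid f_2$, then $f\in\mathcal Q$ and $f$ determines $\xi$. By (\ref{sample}) with $\Phi=1$, the law of $f$ is therefore within $O(1/Y)$ of the uniform law on $\mathcal Q$. For $1\le u\le Y$, the injective map $f\mapsto f(\cdot+u)$ preserves $f_2$ and the discriminant. It moves $f_0$ and $f_1$ by $O(1/Y)$ times the corresponding sides of $\mathcal B$. So it keeps $f$ in $\mathcal Q$ with probability $1-O(1/Y)$, and (\ref{sample}) gives
\begin{align}
\label{shifted} \frac1X\sum_{n\le X}K_{p^2}(\beta n)=\E_f\frac1Y\sum_{u\le Y}K_{p^2}(\beta f(u))+O\Big(\frac1Y\Big).
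\end{align}

Let $p\nmid f_2$. The summand vanishes unless $p\nmid u+\xi$ and $\beta f_2=\lambda^2$ with $\lambda\in\Z_p^\times$. In that case the square roots of $\beta f(u)$ are
\begin{align*}
\pm\lambda\Big(u+\xi+\frac{pg_1}{2f_2}+\frac{pg_0}{2f_2(u+\xi)}\Big)\bmod p^2.
\end{align*}
By (\ref{evall}), the average over $u$ in (\ref{shifted}) is at most $2R(\xi,y)$ in absolute value, where $y\equiv\lambda g_0/f_2$ satisfies the second congruence in (\ref{events}) and
\begin{align*}
R(\xi,y)=\sup_{\vartheta\in\mathbb R}\Big|\frac1Y\sum_{u\le Y,\ p\nmid u+\xi}e\Big(\vartheta u+\frac{y\,\overline{(u+\xi)}}{p}\Big)\Big|.
\end{align*}
Let $L$ be bounded and even, with $Y^{L/2}\ge p$. A trigonometric polynomial $g$ of degree at most $Y$ satisfies $\sup|g|^L\ll Y\int_0^1|g|^L$. The rational function $\sum_{i\le L}(-1)^i/(u_i+\xi)$ has $O(1)$ zeros $\xi\bmod p$, except for $O(Y^{L/2})$ tuples $(u_i)$. Expanding the $L$-th power and summing over $y$, as in \cite{friiwa}, we get
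\begin{align*}
\sum_{\xi,y\bmod p}R(\xi,y)^L\ll Yp\,(1+pY^{-L/2})\ll Yp.
\end{align*}
Each pair $(\xi,y)$ arises with probability $O(p^{-1}Y^{-3})$. By H\"older's inequality, (\ref{shifted}) is $O(Y^{-2/L})$.
\endproof

\smallskip

We can now prove (\ref{main2line}). Note that $N\ge x^{1/6-\gamma/2}$ and $MN^2\ge x^{1/2-3\gamma/2}$.

Suppose first that $q<x^{1/8}$, so that $|t|\ge x^{1/8}$. Fix $m$ and the class of $n$ modulo $q$. We are left with an exponential sum of length $O(N')$, where $N'=N/q\ge x^{1/25}$. The $j$-th derivative of its phase has order $TN'^{-j}$, where $T=|t|\sqrt{MN}$ lies between $x^{1/8}$ and $x^2$. Van der Corput's estimate \cite[Theorem 2.9]{grakol} bounds the sum by $N'(TN'^{-j})^{1/(2^j-2)}+N'/T$ for any fixed $j\ge3$. Taking $j=51$ shows that $\Sigma$ is small.

From now on $q\ge x^{1/8}$. Let $w$ be the product of the primes $p\|q$ with $p>\max\{P(r),Y\}$, so that $w\mid s$. Put $P=\max\{P(q/w),Y^2\}$. Either $P\le\max\{P(r),Y^2\}$, or $P$ is a prime with $P\nmid r$ and $wP^2\mid s$. In both cases (\ref{hyp}) gives
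\begin{align*}
wP\le x^{\frac12-\epsilon}Y^2\le MN^2/Y^3.
\end{align*}

Suppose that $P\le N/Y^4$. If $w>1$, Lemma \ref{large} applies. If $w=1$ but some prime $p>Y$ exactly divides $q$, then $p\le P(r)$ and $pP\le x^{1/6}N\le MN^2/Y^3$. So Lemma \ref{large} applies with $p$ in place of $w$. Otherwise Lemma \ref{smooth} applies.

There remains the case $P>N/Y^4\ge x^{1/6-5\gamma}$. Then $P=p$ is a prime with $p\nmid r$ and $p^2\mid s$. Since $p^3>s$, we have $q=vp^2$ with $p\nmid v$. Also
\begin{align*}
p\le x^{\frac14-\frac\epsilon2},\qquad P(v)\le\frac{sP(r)}{p^2}\le\frac{x^{\frac12-\epsilon}}{p^2},\qquad M\ge\frac{x^{\frac13-\gamma}}N\ge\frac{x^{\frac13-5\gamma}}p.
\end{align*}
As $\epsilon=100\gamma$, it follows that $\max\{P(v),Y^2\}\le M/Y^2$ and $N\ge Y^9p^{2/3}$. We may therefore difference in $m$ and take the cancellation from $n$.

Let $\nu$ run over $1$ and a fixed quadratic non-residue modulo $p$. When $\nu m$ is a square in $\Z_p^\times$, fix a root $\lambda_\nu(m)$ and put $G_{\nu,\ell}(m)=e(2\ell\lambda_\nu(m)/p^2)$. Otherwise put $G_{\nu,\ell}(m)=0$. With $\beta=a\overline v^2$, (\ref{evall}) gives
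\begin{align*}
K_{p^2}(\beta mn)=\sum_\nu\ \sum_{\ell\in\Z_p^\times,\ \ell^2=\beta n/\nu}G_{\nu,\ell}(m).
\end{align*}
Apply H\"older's inequality, and then Lemma \ref{removal} to the sum over $m$, with $b=1$ and $H=Y$. Writing $z=(m,a_1h_1,\ldots,a_Jh_J)$, we obtain
\begin{align*}
|\Sigma|^{2^J}\lle\frac1Y+\sum_\nu\E_h\frac1M\sum_m\Big|\frac1N\sum_{n\in I_2}\ \sum_{\ell\in\Z_p^\times,\ \ell^2=\beta n/\nu}e\Big(\frac{2\ell y}{p^2}\Big)\Big|.
\end{align*}
Here $y=\sum_\omega\pm\lambda_\nu(z(\omega))$, and $m$ runs over those elements of $I_1$ for which $y$ is defined. If $p\nmid y$, the sum over $\ell$ is $K_{p^2}(\beta y^2\overline\nu n)$, and the average over $n$ is small by Lemma \ref{square}. With probability $1-O(1/Y)$ the shifts $z(\omega)-m$ are distinct modulo $p$. In that case $p\mid y$ for only $O(1)$ classes $m\bmod p$, because the product over all signs of $\sum_\omega\pm z(\omega)^{1/2}$ is a non-zero polynomial in $m$ over $\F_p$. So the terms with $p\mid y$ contribute $O(1/Y+1/p+1/M)$. This completes the proof of Theorem \ref{main2}.

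\section{Proof of Theorem \ref{main}}

We may assume that $\epsilon\le\frac1{100}$ and that $x$ is large. Let $\sigma\in(0,\frac1{10})$ be an admissible value of $\delta$ in Theorem \ref{main2}. For $q>x^{2/3+\sigma/2}$ the divisor bound already gives $E(x;q,a)\lle x^{1/3-\sigma/2}$. So we assume that $q\le x^{2/3+\sigma/2}$. The passage to sums of Kloosterman sums is classical.

\begin{lemma}[Voronoi summation]\label{voronoi}
We have
\begin{align}
\label{dual} E(x;q,a)\lle x^{\frac13-\sigma}+\sup\,\frac{c^{3/2}}q\Big|\sum_{\substack{M\le m<2M\\ N\le n<2N}}\frac{K_c(a'mn)}{mn}\,B\Big(\frac{4\pi\sqrt{mny}}c\Big)\Big|.
\end{align}
The supremum is over $c\mid q$, $(a',c)=1$, $0<y\le2x$, all $M,N\ge1$ with $MN\le x^{\frac13+3\sigma}$, and the two functions $B(z)=\int_0^zu\mathbf Y_0(u)\,du$ and $B(z)=\int_0^zu\mathbf K_0(u)\,du$. Here $\mathbf Y_j$ and $\mathbf K_j$ are the Bessel functions.
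\end{lemma}

\proof
Put $D=qx^{1/3-\sigma}\le x^{1-\sigma/2}$. Let $g$ be smooth, supported in $[D,x+D]$ and equal to $1$ on $[2D,x]$, with $g^{(j)}\ll_jD^{-j}$. Replacing the condition $n\le x$ by the weight $g(n)$ changes the sum over any class modulo $q$ by $\lle x^{1/3-\sigma}$. The second term of $E(x;q,a)$ is the mean of the first over the reduced classes. It is therefore enough to evaluate the weighted sum up to a term independent of $a$.

Detect the congruence by additive characters and apply Voronoi's formula \cite[Section 4.5]{iwakow}. The main terms involve $a$ only through Ramanujan sums, which do not depend on $a$ as $(a,q)=1$. What remains is
\begin{align*}
\frac1q\sum_{c\mid q}\frac1{c^{1/2}}\sum_{n\ge1}\tau(n)\int_0^\infty g(y)\big(4K_c(-an)\mathbf K_0(A\sqrt y)-2\pi K_c(an)\mathbf Y_0(A\sqrt y)\big)\,dy,
\end{align*}
where $A=4\pi\sqrt n/c$. Integrating by parts $j$ times turns $\int g(y)\mathbf Y_0(A\sqrt y)\,dy$ into
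\begin{align*}
\pm\Big(\frac2A\Big)^j\int g^{(j)}(y)\,y^{j/2}\,\mathbf Y_j(A\sqrt y)\,dy,
\end{align*}
and similarly for $\mathbf K_0$. If $n>x^{1/3+3\sigma}$, then $A^2D\ge1$ and this is $O_j(x(x^{1/6+\sigma}n^{-1/2})^j)$. So these $n$ are negligible, even in absolute value.

Now open $\tau$, split both variables dyadically, and discard the boxes with $MN>x^{1/3+3\sigma}$. In the other boxes, write each Bessel integral as $-2A^{-2}\int g'(y)B(A\sqrt y)\,dy$. Since $\int|g'|\ll1$, the lemma follows.
\endproof

\smallskip

The two functions $B$ are $z\mathbf Y_1(z)+2/\pi$ and $1-z\mathbf K_1(z)$. By the standard expansions at $0$ and $\infty$, each can be written as
\begin{align*}
B(z)=\sum_{\kappa\in\{0,1,-1\}}e^{i\kappa z}W_\kappa(z),\qquad z^jW_\kappa^{(j)}(z)\ll_jz^{\frac12},\qquad W_0(z)\ll1,
\end{align*}
for all $z>0$. We insert this in (\ref{dual}) and consider each $\kappa$ separately. By Weil's bound, its contribution is
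\begin{align}
\label{triv} \lle\frac cq(MNy)^{\frac14}\le(MNy)^{\frac14}.
\end{align}
This is $O(x^{1/3-\gamma/4})$ if $MN<x^{1/3-\gamma}$ or $y\le x^{1/2}$. If $\kappa=0$ and $c<x^{1/8}$, the bound $W_0\ll1$ gives a contribution $\lle x^{1/16}$.

In every other case $t=2\kappa\sqrt y/c$ satisfies $x^{1/8}\le\max\{c,|t|\}\le x$. The hypothesis (\ref{hyp}) passes from $q$ to its divisor $c$. So, after partial summation in $m$ and $n$, Theorem \ref{main2} improves (\ref{triv}) by a factor $x^{-\sigma}$. The contribution is then
\begin{align*}
\lle\big(x^{\frac43+3\sigma}\big)^{\frac14}x^{-\sigma}=x^{\frac13-\frac\sigma4}.
\end{align*}
This proves Theorem \ref{main} with any $\delta<\frac14\min\{\gamma,\sigma\}$.

Finally, let $q$ be as in Corollary \ref{cor} and let $x>q^{3/2-\eta}$. If $\eta$ is small enough in terms of $\epsilon$, then (\ref{hyp}) holds with $\epsilon/2$ in place of $\epsilon$, and also $q\le x^{2/3+\delta/2}$ for the corresponding $\delta$. Hence $E(x;q,a)\ll x^{1/3-\delta}\le x^{1-\delta/2}/q$, which proves the corollary.

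\end{document}
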